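\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exas}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

\newcommand\ck{\mathcal K}
\newcommand\cf{\mathcal F}
\newcommand\cb{\mathcal B}
\newcommand\val[1]{[\![#1]\!]}
\newcommand\res{\mathord{\upharpoonright}}
\newcommand\sd{\mathbin{\triangle}}

\begin{document}
\title{Metric tameness via measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the set theory required for $d$-tameness of convex metric abstract elementary classes (mAECs), that is, those closed under direct integrals. All such classes with countable L\"owenheim--Skolem number are $<\kappa$-$d$-tame if and only if every $P_\kappa X$ carries a fine, countably additive, real-valued measure. The same measures characterize the locality of powerful images and give Hanf numbers for amalgamation and joint embedding. Consistently, then, $\kappa$ can be the continuum while there are no inaccessible cardinals. We also compare tameness, $d$-tameness and strong $d$-tameness for arbitrary mAECs: any two of them coincide if and only if there is a proper class of almost strongly compact cardinals.
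\end{abstract}

\maketitle

\section{Introduction}

Large cardinals make the model theory of abstract classes local. Boney \cite{B} derived tameness of abstract elementary classes (AECs) from strong compactness, and Baldwin and Boney \cite{BaBo} derived Hanf numbers for amalgamation and joint embedding. Lieberman and Rosick\'y \cite{LR} obtained results of both kinds from the accessibility of powerful images (\cite{MP}, \cite{BTR}), using only almost strongly compact cardinals. In the metric setting they proved that every mAEC is then \emph{strongly} $d$-tame: small submodels detect the exact distance between two types. This sharpens the $d$-tameness theorem of Boney and Zambrano \cite{BoZ}, but it is left unclear in \cite{LR} whether the two properties really differ.

The known converses, due to Boney and Unger \cite{BU} (see also \cite{BoZ} and \cite{BL}), rest on discrete structures. They do not tell us whether the passage from equality of types to distance between types needs any set theory of its own. Nor do they apply to classes, such as those built from probability spaces, in which models can be averaged. We address both points.

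Call an mAEC \emph{convex} if it is closed under integration of models against a probability measure (Definition~\ref{convex}). For these classes the relevant objects are real-valued measures in place of ultrafilters. Theorem~\ref{main} states that the following are equivalent for an uncountable cardinal $\kappa$, where all classes have countable L\"owenheim--Skolem number:
\begin{enumerate}
\item every $P_\kappa X$ carries a fine, countably additive probability measure defined on all its subsets;
\item powerful images of reduct functors between convex mAECs are determined by models of density character less than $\kappa$;
\item every convex mAEC satisfying the standing assumptions of \cite{LR} is strongly $<\kappa$-$d$-tame;
\item one explicit convex mAEC, which is tame in ZFC, is $<\kappa$-$d$-tame.
\end{enumerate}
Unlike the equivalences of \cite{BU}, these conditions can hold at $\kappa=2^{\aleph_0}$.

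The example behind (4) also settles the comparison between the notions of tameness. By Theorem~\ref{hierarchy}, each of the statements ``tame mAECs are $d$-tame'' and ``$d$-tame mAECs are strongly $d$-tame'' is equivalent to the large cardinal hypothesis of \cite{LR}. The counterexamples are closed under substructures, so Boney's theorem that universal classes are tame (see \cite{V}) has no ZFC analogue for $d$-tameness.

Our integrals of structures are Bagheri's ultrameans \cite{Bag}, taken with countably additive measures; see also \cite{BIT}. The passage from a class to its randomization follows Ben Yaacov and Keisler \cite{BK}, and the idea of recovering an ultrafilter from a coherent choice of cells in partitions is taken from \cite{BU}. The new ingredient is a class of labelled forests. It has amalgamation and its types are quantifier-free, but two of its types are close only if a global problem can be solved. We do not settle the question, recalled in \cite[Section 3]{LR}, whether almost strong compactness has lower consistency strength than strong compactness.

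Section~\ref{means} contains the positive results, Section~\ref{forests} the examples, and Section~\ref{tame} the equivalences.

\section{Preliminaries}

We refer to \cite{HH} and \cite{LR} for mAECs. We write $\preceq$ for the strong submodel relation, and the \emph{size} of a model is its density character. An mAEC is \emph{separable} if its L\"owenheim--Skolem number is $\aleph_0$. Recall that mAECs have directed colimits, computed as completions of unions.

Suppose that $\ck$ has the amalgamation property (AP). If the Galois types $p_0,p_1$ over $M$ are represented by $a_i\in N_i\succeq M$, their distance $d(p_0,p_1)$ is the infimum of $d(g_0a_0,g_1a_1)$ over all amalgams $g_i:N_i\to N$ over $M$. By AP this does not depend on the representatives, and it cannot increase when the types are restricted. We call $\ck$ \emph{standard} if it satisfies the assumptions of \cite[Section 5]{LR}: AP, the joint embedding property (JEP), arbitrarily large models, and the perturbation property, which says that types at distance $0$ are equal.

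\begin{defi}
For types $p,q$ over $M$, let $d_\kappa(p,q)$ be the supremum of $d(p\res M',q\res M')$ over all $M'\preceq M$ of size less than $\kappa$. A standard mAEC is
\begin{enumerate}
\item \emph{$<\kappa$-tame} if $d_\kappa(p,q)=0$ implies $p=q$;
\item \emph{$<\kappa$-$d$-tame} if for every $\epsilon>0$ there is $\delta>0$ such that $d_\kappa(p,q)<\delta$ implies $d(p,q)<\epsilon$;
\item \emph{strongly $<\kappa$-$d$-tame} if $d_\kappa=d$.
\end{enumerate}
When $\kappa$ is omitted, we mean that the property holds for some $\kappa$.
\end{defi}

With $\kappa$ omitted, (2) and (3) agree with the definitions of \cite{LR}, since countably many submodels of size less than $\kappa$ lie in one of size at most $\kappa$.

Call an mAEC \emph{universal} if it is closed under closed substructures and every embedding between its members is strong.

\begin{lem}\label{universal}
A universal mAEC with AP and L\"owenheim--Skolem number $\mu$ has the perturbation property and is $<\mu^+$-tame.
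\end{lem}

\begin{proof}
If $a$ and $b$ give the same values to all atomic formulas over $M$, the closed substructures that they generate over $M$ are isomorphic by a map fixing $M$ and sending $a$ to $b$. Amalgamating along this map shows that $a$ and $b$ have the same Galois type. Both claims follow, because an atomic formula is uniformly continuous and has finitely many parameters.
\end{proof}

Let $P_\kappa X$ be the set of subsets of $X$ of cardinality less than $\kappa$. A \emph{measure on} a set $I$ will always mean a countably additive probability measure defined on all subsets of $I$. A measure or ultrafilter on $P_\kappa X$ is \emph{fine} if $\{A:x\in A\}$ has measure one for each $x\in X$.

\begin{defi}
An uncountable cardinal $\kappa$ is \emph{real-valued compact} if every $P_\kappa X$ carries a fine measure.
\end{defi}

As in \cite{LR}, $\kappa$ is \emph{$\mu$-strongly compact} if every $\kappa$-complete filter extends to a $\mu$-complete ultrafilter, and \emph{almost strongly compact} if this holds for all $\mu<\kappa$. For $\mu$-strong compactness it suffices that every $P_\kappa X$ carry a fine $\mu$-complete ultrafilter. Indeed, take $X$ to be the given filter, and push the ultrafilter forward along a map that picks a point of $\bigcap A$ for each $A\in P_\kappa X$. We use two known results.

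\begin{thm}\label{known}
\begin{enumerate}
\item \textup{(\cite[2.4]{BTR})} There is a proper class of almost strongly compact cardinals if and only if for every $\mu$ there is a $\mu$-strongly compact cardinal.
\item \textup{(\cite[Section 5]{LR})} In that case every standard mAEC is strongly $d$-tame.
\end{enumerate}
\end{thm}

\section{Structural Properties Via Means}\label{means}

In this section all languages are \emph{Lipschitz}: sorts and predicates are bounded, and each symbol has a prescribed Lipschitz constant for the sum metric on tuples. Sorts are nonempty.

Let $\nu$ be a measure on $I$ and let $N_i$, $i\in I$, be structures. On $\prod_i N_i$ interpret function symbols pointwise, and interpret each predicate, including the metric, by
\[R(\bar a)=\int R^{N_i}(\bar a_i)\,d\nu(i).\]
The quotient by the relation of distance $0$ is the \emph{mean} $\int N_i\,d\nu$. It obeys the same Lipschitz bounds. It is complete, because a sequence with summable consecutive distances converges almost everywhere. It is unchanged if a null set of indices is discarded. A family of embeddings $g_i:M\to N_i$ induces an embedding $a\mapsto[(g_ia)_i]$ of $M$ into the mean.

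\begin{defi}\label{convex}
An mAEC $\ck$ is \emph{convex} if every mean of members of $\ck$ is in $\ck$, and every family of strong embeddings $M\to N_i$ induces a strong embedding $M\to\int N_i\,d\nu$.
\end{defi}

\begin{exas}
(1) In a countable language, consider axioms
\[\forall\bar x\ \ \lim_{n\to\infty}\ \inf_{\bar y}\theta_n(\bar x,\bar y)=0.\]
Here each $\theta_n$ is a continuous convex function of finitely many atomic formulas, and the $\theta_n$ of any one axiom are nonnegative, uniformly bounded, and uniformly Lipschitz in $\bar x$. The models of countably many such axioms form a separable mAEC under embeddings. It is convex. By Jensen's inequality the value of $\inf_{\bar y}\theta_n$ in a mean is at most the integral of its values in the factors, and dominated convergence then applies.

(2) In particular, probability algebras with a measure-preserving action of a fixed countable group form a convex class. So do probability algebras with an automorphism $\tau$ that is rigid along a fixed sequence $(k_n)$, meaning that $\tau^{k_n}a\to a$ for all $a$.
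\end{exas}

\begin{lem}\label{glue}
Let $\ck$ be a separable convex mAEC, let $M\in\ck$, and let $\nu$ be a fine measure on $P_\kappa X$, where $M\subseteq X$. For each $A\in P_\kappa X$ let $M_A\preceq M$ contain $A\cap M$, and let $g_A:M_A\to N_A$ be a strong embedding. Then $g(a)=[(g_Aa)_A]$ defines a strong embedding $M\to\int N_A\,d\nu$.
\end{lem}

\begin{proof}
By fineness, $g_Aa$ is defined for almost every $A$. Let $M'\preceq M$ be separable. By countable additivity, almost every $A$ contains a fixed countable dense subset of $M'$. For such $A$ we have $M'\subseteq M_A$, and hence $M'\preceq M_A$ by coherence. So $g\res M'$ is strong by convexity. Since $M$ is the directed colimit of these $M'$, the map $g$ is strong.
\end{proof}

A \emph{reduct functor} $F:\ck'\to\ck$ between mAECs is a functor given by forgetting some sorts and symbols. Its \emph{powerful image} consists of the $M\in\ck$ that embed strongly in some $F(N)$. We say that the powerful image is \emph{$<\kappa$-local} if it contains $M$ whenever it contains every $M'\preceq M$ of size less than $\kappa$.

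\begin{thm}\label{positive}
Let $\kappa$ be real-valued compact, and let $\ck$ and $\ck'$ be separable convex mAECs.
\begin{enumerate}
\item The powerful image of every reduct functor $F:\ck'\to\ck$ is $<\kappa$-local.
\item If $\ck$ has AP (respectively JEP) for models of size less than $\kappa$, then it has AP (respectively JEP).
\item If $\ck$ is standard, then it is strongly $<\kappa$-$d$-tame.
\end{enumerate}
\end{thm}

\begin{proof}
In each part let $X$ be the union of the given models and let $\nu$ be a fine measure on $P_\kappa X$. For each $A\in P_\kappa X$ choose $M_A\preceq M$ of size less than $\kappa$ containing $A\cap M$.

(1) Choose strong embeddings $M_A\to F(N_A)$. By Lemma~\ref{glue}, $M$ embeds strongly in $\int F(N_A)\,d\nu=F(\int N_A\,d\nu)$.

(2) Let $M\preceq N_0,N_1$. Choose $N_{i,A}\preceq N_i$ of size less than $\kappa$ containing $M_A\cup(A\cap N_i)$, and let $N_A$ be an amalgam of $N_{0,A}$ and $N_{1,A}$ over $M_A$. Lemma~\ref{glue} gives strong embeddings of $N_0$ and $N_1$ into $\int N_A\,d\nu$. They agree on each $a\in M$, since $a\in M_A$ almost everywhere. For JEP, omit $M$.

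(3) Let $a_i\in N_i\succeq M$ represent $p_i$, and let $r>d_\kappa(p_0,p_1)$. For each $A$ there is an amalgam $g_{i,A}:N_i\to N_A$ over $M_A$ in which the images of $a_0$ and $a_1$ are at distance less than $r$. The induced maps $g_i:N_i\to\int N_A\,d\nu$ are strong, agree on $M$ by fineness, and satisfy $d(g_0a_0,g_1a_1)\le r$. Hence $d(p_0,p_1)\le r$.
\end{proof}

\section{Labelled Forests}\label{forests}

Fix an infinite cardinal $\mu$ and a nonempty set $S$ of positive integers. A \emph{system} is a set $V$ of \emph{variables} with binary relations $E_{mn}$ for $m,n<\mu$. A \emph{solution} on $W\subseteq V$ is a function $c:W\to\mu$ such that $E_{c(v)c(w)}(v,w)$ fails for all $v,w\in W$.

\begin{defi}
A member of $\cf_{\mu,S}$ is a nonempty disjoint union of a system $V$ and a set $O$ of \emph{nodes}, together with
\begin{enumerate}
\item an acyclic graph on $O$, each component of which is assigned a \emph{level} $k\in S$;
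\item a set $A(x)\subseteq V$ for each node $x$;
\item a solution $c_{xy}=c_{yx}$ on $A(x)\sd A(y)$ for each edge $\{x,y\}$.
\end{enumerate}
Two nodes of level $k$ joined by a path of length $r$ have distance $\rho=\min(1,2^{-k}r)$. All other pairs of distinct points have distance $1$.
\end{defi}

The language has relations for equality of variables and for the $E_{mn}$. For each $k\in S$ it also has the following symbols:
\begin{itemize}
\item $D_{k,r}(x,y)$, for $r<\omega$: the nodes $x,y$ have level $k$ and graph distance $r$;
\item $A_k(x,v)$: the node $x$ has level $k$ and $v\in A(x)$;
\item $C_{k,m}(x,y,v)$, for $m<\mu$: $\{x,y\}$ is an edge of level $k$ and $c_{xy}(v)=m$;
\item a function $s_k(x,y)$, whose value is the next node on the path from $x$ to $y$ if $D_{k,r}(x,y)$ holds for some $r>0$, and is $x$ otherwise.
\end{itemize}
A variable is at distance $1$ from every other point, and a node of level $k$ is at distance at least $2^{-k}$ from every other point. So the symbols indexed by $k$ are $2^k$-Lipschitz and the others are $1$-Lipschitz. Distinct points at distance less than $1$ are nodes of the same level, so every Cauchy sequence is eventually constant.

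A substructure contains the path between any two of its connected nodes, and is therefore again in $\cf_{\mu,S}$. Directed unions also stay in the class. Thus $\cf_{\mu,S}$, with embeddings, is a universal mAEC with L\"owenheim--Skolem number $\mu$.

\begin{lem}\label{AP}
The class $\cf_{\mu,S}$ is standard and $<\mu^+$-tame.
\end{lem}

\begin{proof}
There are clearly arbitrarily large models. By Lemma~\ref{universal} it is enough to amalgamate $N_1$ and $N_2$ over a common substructure $M=N_1\cap N_2$. We allow $M$ to be empty, so as to obtain JEP as well. Write $V_M$ and $V_i$ for the sets of variables, and $A^i$ for the labels in $N_i$.

On $N_1\cup N_2$ take the union of the systems and the union of the graphs. Since $M$ contains all paths of $N_i$ between its nodes, each component of the graph $N_i\setminus M$ is attached to $M$ by at most one edge. So the union is acyclic, levels are consistent, and graph distances within each $N_i$ are unchanged.

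If the component of a node $x$ meets $M$, let $\pi x$ be the node of $M$ nearest to $x$. For a node $x\in N_i$ put
\[A(x)=A^i(x)\cup\bigl(A^{3-i}(\pi x)\setminus V_M\bigr),\]
omitting the second term if $\pi x$ is undefined. For $x\in M$ both values of $i$ give $A^1(x)\cup A^2(x)$.

For an edge of $N_i$ not contained in $M$, the two endpoints have the same value of $\pi$, or $\pi$ is undefined at both. Their symmetric difference is therefore unchanged, and we keep the given solution. For an edge of $M$, take the union of its solutions in $N_1$ and $N_2$. This has the right domain, and it is a solution because no relation connects $V_1\setminus V_M$ with $V_2\setminus V_M$.
\end{proof}

We now make the example convex. Write $\cf$ for $\cf_{\omega,S}$, where $S$ is the set of all positive integers. Equality in $\cf$ is the disjunction of equality of variables and the relations $D_{k,0}$. With this reading, the axioms of $\cf$, including those for equality, are universal closures of countable Boolean combinations of atomic formulas.

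\begin{defi}
A member of the \emph{randomization} $\cf^R$ consists of a probability algebra $(\cb,P)$ and a nonempty set $M$, with operations $s_k$ on $M$ and a map $\val R:M^n\to\cb$ for each $n$-ary relation $R$. We require that every instance of an axiom of $\cf$ have Boolean value $1$, and that the expected distance
\[d(x,y)=\mathbb E\,\rho(x,y)\]
be a complete metric on $M$. The metric on $\cb$ is $P(a\sd b)$, and the strong embeddings are all embeddings of these two-sorted structures.
\end{defi}

Integrating the Lipschitz bounds of $\cf$ gives Lipschitz bounds for $\cf^R$. The condition on Boolean values says that $\cb$ forces the natural quotient of $M$ to belong to $\cf$. Members of $\cf$ are members of $\cf^R$ with $\cb=\{0,1\}$.

\begin{lem}\label{random}
The class $\cf^R$ is a separable, convex, standard mAEC, and it is $<\aleph_1$-tame.
\end{lem}

\begin{proof}
Suppose that $\dot N$ is a $\cb$-name for a member of $\cf$. Let $\widehat N$ be the set of names for its elements, modulo equality with probability one. Then $(\cb,\widehat N)\in\cf^R$. Only completeness needs comment. If $\sum_n d(x_n,x_{n+1})<\infty$, then with probability one $(x_n)$ is $\rho$-Cauchy, hence eventually constant, and a name for its eventual value is a limit.

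A closed subalgebra of a probability algebra is closed under countable joins, so $\cf^R$ is closed under closed substructures. Given a directed system, let $\cb$ be the completion of the union of its algebras. The union of the other sorts is a $\cb$-valued model of the axioms, and so it embeds in some $\widehat N$ as above. Its closure there is the completed union, which therefore lies in $\cf^R$. Thus $\cf^R$ is a separable universal mAEC, and it has arbitrarily large models.

To amalgamate $(\cb_1,N_1)$ and $(\cb_2,N_2)$ over $(\cb_0,M)$, let $\cb$ be the relatively independent product of $\cb_1$ and $\cb_2$ over $\cb_0$. In the extension by $\cb$ the three quotients form a span in $\cf$. Lemma~\ref{AP} is a theorem of ZFC, so there is a name $\dot N$ for an amalgam of this span, and $(\cb,\widehat N)$ is the amalgam we need. The proof of JEP is the same. Lemma~\ref{universal} gives tameness and the perturbation property.

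Finally, consider a mean of structures $(\cb_i,M_i)$. The mean of the $\cb_i$ is a probability algebra, in which countable joins are computed pointwise by monotone convergence. So each instance of an axiom has value $1$. The function $1-\rho(x,y)$ is a countable nonnegative linear combination of indicators of atomic relations, so the metric of the mean is again the expectation of $\rho$. Hence the mean is in $\cf^R$. As all embeddings are strong, $\cf^R$ is convex.
\end{proof}

\section{Metric Tameness}\label{tame}

Let $\kappa>\mu$, let $X$ be a set, and put $I=P_\kappa X$. Call $Y\subseteq I$ \emph{thin} if some finite subset of $X$ is contained in no member of $Y$. Let $V_X$ be the system whose variables are all functions $f:I\to\mu$, with
\[E_{mn}(f,g)\quad\Longleftrightarrow\quad f^{-1}(m)\cap g^{-1}(n)\text{ is thin}.\]

\begin{lem}\label{system}
\begin{enumerate}
\item Every $W\subseteq V_X$ of cardinality less than $\kappa$ has a solution.
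\item Suppose that, in the universe or in a forcing extension of it, $V_X$ is a finite union of sets that have solutions. Then that model contains a family $U$ of ground model subsets of $I$ such that $U$ has no thin member, no two members of $U$ are disjoint, and $U$ contains a cell of every ground model partition of $I$ into at most $\mu$ cells.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fewer than $\kappa$ relations $E_{mn}(f,g)$ hold with $f,g\in W$. For each of them choose a finite set witnessing thinness, and let $A\in I$ be the union of these sets. Then $c(f)=f(A)$ is a solution.

(2) Any finitely many members of $V_X$, viewed as partitions of $I$, have a common refinement in $V_X$. So one of the finitely many sets, say $W$, contains a refinement of every member of $V_X$. Let $c$ be a solution on $W$, and put $Y_g=g^{-1}(c(g))$ for $g\in W$. No intersection $Y_f\cap Y_g$ is thin. Let $U$ consist of the ground model subsets of $I$ that include some $Y_g$. The first two properties follow at once, and the third holds because some $g\in W$ refines the given partition.
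\end{proof}

\begin{rem}\label{ultra}
If the family $U$ lies in the ground model, it is a fine $\mu^+$-complete ultrafilter. It contains exactly one of each pair of complementary sets, and so is closed upward. Given $Y_\alpha\in U$ for $\alpha<\mu$, partition $I$ according to the least $\alpha$ with $i\notin Y_\alpha$, with one further cell for $\bigcap_\alpha Y_\alpha$. Only the last cell can be in $U$. Fineness holds because $\{A:x\notin A\}$ is thin.
\end{rem}

Regard $V_X$ as a member of $\cf_{\mu,S}$ with no nodes. For $k\in S$, let $p_k$ be the type over $V_X$ of a single node $x$ of level $k$ with $A(x)=\emptyset$. Let $q_k$ be the type of a single node $y$ of level $k$ with $A(y)=V_X$. When $\mu=\omega$, these also define types in $\cf^R$.

\begin{lem}\label{distance}
\begin{enumerate}
\item In either class, $d_\kappa(p_k,q_k)\le 2^{-k}$.
\item If $d(p_k,q_k)<1$ in $\cf_{\mu,S}$, then $P_\kappa X$ carries a fine $\mu^+$-complete ultrafilter.
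\item If $d(p_k,q_k)<1$ in $\cf^R$, then $P_\kappa X$ carries a fine measure.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A submodel of size less than $\kappa$ is just a set $W\subseteq V_X$ of cardinality less than $\kappa$. Adjoin adjacent nodes $x,y$ of level $k$ with $A(x)=\emptyset$ and $A(y)=W$, and label the edge with a solution given by Lemma~\ref{system}(1). This realizes the two restricted types at distance $2^{-k}$.

(2) In some amalgam, $x$ and $y$ are joined by a path $x=x_0,\dots,x_r=y$. Every $v\in V_X$ lies in $A(y)\setminus A(x)$, and hence in some $A(x_i)\sd A(x_{i+1})$. So $V_X$ is a finite union of sets that have solutions. Apply Lemma~\ref{system}(2) and Remark~\ref{ultra}.

(3) In some amalgam $(\cb,N)$, the event $b$ that $x$ and $y$ are connected has positive probability. All relations among the members of $V_X$, and their membership in $A(x)$ and $A(y)$, have the prescribed values with probability one. By the argument for (2), $b$ forces the hypothesis of Lemma~\ref{system}(2). Let $\dot U$ name the resulting family, and put
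\[\nu(Y)=P\bigl(b\wedge\val{\check Y\in\dot U}\bigr)/P(b)\qquad(Y\subseteq I).\]
For each countable partition $(Y_n)$ of $I$, the events $b\wedge\val{\check Y_n\in\dot U}$ partition $b$, so $\sum_n\nu(Y_n)=1$. Apply this to a disjoint sequence together with the complement of its union, and then to the union and its complement. Comparing the two sums gives countable additivity. Thin sets are null, so $\nu$ is fine.
\end{proof}

\begin{thm}\label{main}
The following are equivalent for an uncountable cardinal $\kappa$.
\begin{enumerate}
\item $\kappa$ is real-valued compact.
\item The powerful image of every reduct functor between separable convex mAECs is $<\kappa$-local.
\item Every standard, separable, convex mAEC is strongly $<\kappa$-$d$-tame.
\item The $<\aleph_1$-tame class $\cf^R$ is $<\kappa$-$d$-tame.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{positive} shows that (1) implies (2) and (3), and Lemma~\ref{random} shows that (3) implies (4).

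Assume (4). Let $\delta$ correspond to $\epsilon=1$, and choose $k$ with $2^{-k}<\delta$. For any $X$, Lemma~\ref{distance}(1) gives $d(p_k,q_k)<1$, and Lemma~\ref{distance}(3) gives a fine measure on $P_\kappa X$. So (1) holds.

Assume (2). Let $\ck'$ consist of the members of $\cf^R$ expanded by constants $x,y$ such that, with probability one, $x$ and $y$ are adjacent nodes of level $1$, no variable is in $A(x)$, and every variable is in $A(y)$. These conditions say that certain quantifier-free formulas always have value $1$. They are preserved by closed substructures, completed unions and means, so $\ck'$ is a separable convex mAEC. By the proof of Lemma~\ref{distance}(1), every submodel of $V_X$ of size less than $\kappa$ is in the powerful image of the reduct functor $\ck'\to\cf^R$. Hence so is $V_X$. This gives $d(p_1,q_1)\le 1/2$, and (1) follows from Lemma~\ref{distance}(3).
\end{proof}

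Without convexity, two-valued measures are unavoidable at each step of the tameness hierarchy.

\begin{thm}\label{hierarchy}
The following are equivalent, where all mAECs are understood to be standard.
\begin{enumerate}
\item There is a proper class of almost strongly compact cardinals.
\item Every mAEC is strongly $d$-tame.
\item Every tame mAEC is $d$-tame.
\item Every $d$-tame mAEC is strongly $d$-tame.
\end{enumerate}
Statements \textup{(2)--(4)} may also be restricted to universal mAECs.
\end{thm}

\begin{proof}
By Theorem~\ref{known}(2), (1) implies (2), and (2) clearly implies (3) and (4). For the converses fix $\mu$. By Theorem~\ref{known}(1) it suffices to find a $\mu^+$-strongly compact cardinal.

Assume (3), and let $S$ be the set of all positive integers. By Lemma~\ref{AP}, $\cf_{\mu,S}$ is $<\kappa$-$d$-tame for some $\kappa>\mu$. As in the previous proof, there is $k$ such that $d(p_k,q_k)<1$ for every $X$. By Lemma~\ref{distance}(2), $\kappa$ is $\mu^+$-strongly compact.

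Assume (4), and let $S=\{1\}$. All distances in $\cf_{\mu,S}$ are $0$, $1/2$ or $1$, so this tame class is $d$-tame, with $\delta=1/2$. It is therefore strongly $<\kappa$-$d$-tame for some $\kappa>\mu$. Then $d(p_1,q_1)\le 1/2$ for every $X$, and Lemma~\ref{distance}(2) applies again.
\end{proof}

The two-valued and real-valued cases can be far apart.

\begin{cor}
If a strongly compact cardinal is consistent, then so is the conjunction of the following statements.
\begin{enumerate}
\item There are no strongly inaccessible cardinals.
\item Every standard, separable, convex mAEC is strongly $<2^{\aleph_0}$-$d$-tame.
\item In every separable convex mAEC, AP or JEP for models of size less than $2^{\aleph_0}$ implies the same property for all models.
\item The class $\cf$ is not $d$-tame, although its randomization is strongly $d$-tame.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\kappa$ be strongly compact. By cutting off the universe, we may assume that there is no inaccessible cardinal above $\kappa$. Add $\kappa$ random reals, so that $2^{\aleph_0}=\kappa$ and (1) holds. By Solovay's construction \cite{S}, in any extension by a probability algebra, a countably complete ultrafilter of the ground model extends to a measure on all subsets of its underlying set. Applied to fine ultrafilters, this shows that $\kappa$ is real-valued compact. So (2) and (3) follow from Theorem~\ref{positive}.

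If $\cf$ were $d$-tame, the proof of Theorem~\ref{hierarchy} would give an $\omega_1$-strongly compact cardinal, and hence a measurable one. This contradicts (1).
\end{proof}

\section{Extensions}

By a theorem of Ulam \cite{U}, if no cardinal $\le 2^{\aleph_0}$ is real-valued measurable, then every measure in our sense has an atom. Conditioning a fine measure on an atom gives a fine countably complete ultrafilter. Under CH, for example, the conditions of Theorem~\ref{main} therefore imply that $\kappa$ is $\omega_1$-strongly compact. Convexity lowers the bound only when atomless measures exist.

Two questions remain. First, $\cf^R$ was designed to encode measures, and we do not know whether a class arising naturally in ergodic theory or operator algebras could replace it in Theorem~\ref{main}(4). Second, we have proved a converse for tameness and for powerful images, but none for the transfer of amalgamation. We do not know which set-theoretic principle is needed for amalgamation in convex classes to pass from one sufficiently large size to all larger sizes.

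\end{document}
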